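\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\fr}{\mathfrak{r}}
\newenvironment{proofof}[1]{\par\medskip\noindent\textbf{Proof of #1:}}
{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textsc{Why One Cannot Estimate the Unconditional Distribution of
Post-Model-Selection Estimators: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leeb and P\"otscher proved that the distribution function of a
post-model-selection estimator, evaluated at any given point, admits no
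locally uniformly consistent estimator. We give a short, self-contained proof
of their theorem in its full generality. The hard step is to show that the
estimand varies with the local parameter. We do this by drawing that parameter
from the same law as the noise and interchanging the two, which turns a
covariance into the expectation of a square. The lower bounds then follow from
the Neyman--Pearson lemma. The argument needs no formula for the full limit
distribution, no theory of functional differential equations, and no separate
treatment of singular cases. It also covers AIC and related procedures.

\medskip\noindent
{\footnotesize\textsc{Mathematics Subject Classification:} 62F10, 62F12,
62J05, 62C20.}
\end{abstract}

\section{Introduction and Overview}\label{s:intro}

When a regression model is chosen and fitted with the same data, the resulting
estimator has a distribution that is typically non-normal and depends on the
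unknown coefficients. This distribution was studied by Sen (1979), P\"otscher
(1991), Leeb and P\"otscher (2003), and Leeb (2006), among others. Leeb and
P\"otscher (2008), referred to below as LP, showed that it can be estimated
consistently but, apart from an exceptional case, not uniformly so, even over
neighborhoods shrinking at the rate $n^{-1/2}$. Their main result (Theorem~2.3;
we use the numbering of the arXiv version) holds for every linear function of
the estimator and at every argument $t$ of the cumulative distribution function
(cdf).

The proof in LP draws on several sources. It starts from the limit distribution
under local alternatives obtained in Leeb (2006). Lemmas A.1--A.4 of LP show
that the limit cdf at $t$ is not constant in the local parameter. This step
uses a result of Leeb (2002) on a differential equation with advanced and
retarded arguments, a maximum principle for a case not covered by that result,
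and an analysis of the discontinuities of singular Gaussian cdfs. The general
risk bounds of Leeb and P\"otscher (2006a) then complete the proof. Related
theorems are available for conditional distributions (Leeb and P\"otscher
(2006b)), for a model averaging estimator with one doubtful regressor that is
asymptotically orthogonal to the others (P\"otscher (2006)), and for
thresholding estimators in a location model (P\"otscher and Leeb (2009)). In
the last two settings the variation of the estimand can be checked by direct
calculation. We know of no other proof of the general theorem of LP.

The idea of our proof is already visible with two nested models and known
variance. Let $-x$ be the standardized coefficient of the doubtful regressor
and let $W\sim N(0,1)$ be the error in its estimate, so that the regressor is
dropped when $|W-x|<c$. The scaled error of the post-model-selection estimator
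is $V+bx$ in that case and $V+bW$ otherwise, where $b$ is a fixed vector and
$V$ is independent of $W$. With $F(x)=\Prob(V+bx\le t)$, its cdf at $t$ equals
a constant plus
\begin{equation}\label{e:D}
D(x)=\E\big[(F(x)-F(W))\,\ind(|W-x|<c)\big].
\end{equation}
One has to show that $D$ is not constant. If $W^*$ is an independent copy of
$W$, then
\begin{equation}\label{e:key}
\operatorname{Cov}\big(F(W^*),D(W^*)\big)
=\tfrac12\,\E\big[(F(W^*)-F(W))^2\,\ind(|W-W^*|<c)\big].
\end{equation}
Thus $D$ cannot be almost everywhere constant unless $F$ is. This requires
neither monotonicity nor continuity of $F$. Moreover, the conclusion survives
the removal of any null set of values $x$, so discontinuities of the cdf can
simply be avoided.

Identity (\ref{e:key}) is the familiar formula for the Dirichlet form of a
reversible Markov kernel; see Levin and Peres (2017, Chapter~13). Our
contribution is its use in this problem, together with the shortcuts it
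permits. From LP we keep the overall strategy, the decomposition of the nested
estimators into independent increments, the device of making one coefficient
large to suppress the smaller models, and the reduction of AIC to a choice
between two models. The final step is the two-point method of Le~Cam (1973),
which here replaces the bounds of Leeb and P\"otscher (2006a). No result from
any of these papers is assumed in the proofs.

Section~\ref{s:gts} states the theorem for `general-to-specific' selection, and
Section~\ref{s:aic} states its extension to other procedures.
Section~\ref{s:rem} contains some complements, and Section~\ref{s:con}
concludes. The complete proof of the main theorem occupies
Appendices~\ref{a:aux} and~\ref{a:main}; the remaining proofs are in
Appendix~\ref{a:rest}. As for notation, $\|\cdot\|$ is the Euclidean norm or
the associated operator norm, inequalities between vectors are understood
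coordinatewise, $e_p$ is the $p$-th standard basis vector of the appropriate
dimension, and $\Phi$ is the $N(0,1)$ cdf. `Almost everywhere' (a.e.) refers to
Lebesgue measure.

\section{Results for a `General-to-Specific' Model Selection
Procedure}\label{s:gts}

\subsection{The Estimator and Its Distribution}

The framework is that of LP. We observe
\[
Y=X\theta+u,\qquad u\sim N(0,\sigma^2I_n),\qquad 0<\sigma<\infty,
\]
where $X$ is a non-random $n\times P$ matrix of rank $P$, $n>P\ge1$, and $X'X/n$
converges to a positive definite matrix $Q$. The law of $Y$ is denoted by
$P_{n,\theta,\sigma}$. For $0\le p\le P$ let
$M_p=\{\theta\in\R^P:\theta_j=0\text{ for }j>p\}$, and let
$\tilde\theta(p)\in M_p$ be the least-squares estimator in this model. We write
$X[p]$ for the first $p$ columns of $X$, similarly for other matrices, and
$Q[p:p]$ for the leading $p\times p$ block of $Q$. For $p\ge1$ put
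\[
T_p=\frac{\sqrt n\,\tilde\theta_p(p)}{\hat\sigma\,\xi_{n,p}},\qquad
\xi_{n,p}^2=\big[(X[p]'X[p]/n)^{-1}\big]_{p,p},\qquad
\hat\sigma^2=\frac{\|Y-X\tilde\theta(P)\|^2}{n-P}.
\]
Fix a minimal order $\cO$, $0\le\cO<P$, and critical values $0<c_p<\infty$ for
$\cO<p\le P$. The selected order $\hat p$ is the largest $p>\cO$ with
$|T_p|\ge c_p$, and $\hat p=\cO$ if there is no such $p$. The
post-model-selection estimator is $\tilde\theta=\tilde\theta(\hat p)$. Given a
$k\times P$ matrix $A$ of rank $k\ge1$, the estimand is
\[
G_{n,\theta,\sigma}(t)
=P_{n,\theta,\sigma}\big(\sqrt nA(\tilde\theta-\theta)\le t\big),
\qquad t\in\R^k.
\]
An estimator $\hat G_n(t)$ of this number is any real-valued measurable
function of the data. Finally, let
\[
C_\infty^{(p)}=A[p]\,Q[p:p]^{-1}e_p .
\]
Up to scale, this is the asymptotic covariance between $A\tilde\theta(p)$ and
$\tilde\theta_p(p)$.

\subsection{Performance Limits}

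The following is Theorem~2.3 of LP.

\begin{theorem}\label{t:main}
Assume that $C_\infty^{(q)}\ne0$ for some $q$ with $\cO<q\le P$, and let $q^*$
be the largest such $q$. Let $0<\sigma<\infty$ and $t\in\R^k$. There are
constants $\delta_0>0$ and $0<\rho_0<\infty$, depending only on $t$, $Q$, $A$,
$\sigma$, and the critical values, such that the following holds for every
$\theta\in M_{q^*-1}$, with
\[
\Theta_n=\{\vartheta\in M_{q^*}:\|\vartheta-\theta\|<\rho_0/\sqrt n\}.
\]
If $P_{n,\theta,\sigma}(|\hat G_n(t)-G_{n,\theta,\sigma}(t)|>\delta)\to0$ for
each $\delta>0$, then
\begin{equation}\label{e:a}
\sup_{\vartheta\in\Theta_n}P_{n,\vartheta,\sigma}
\big(|\hat G_n(t)-G_{n,\vartheta,\sigma}(t)|>\delta_0\big)\longrightarrow1 .
\end{equation}
Furthermore, with the infima taken over all estimators,
\begin{align}
\liminf_{n\to\infty}\inf_{\hat G_n(t)}\sup_{\vartheta\in\Theta_n}
P_{n,\vartheta,\sigma}
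\big(|\hat G_n(t)-G_{n,\vartheta,\sigma}(t)|>\delta_0\big)&>0,\label{e:b}\\
\sup_{\delta>0}\,\liminf_{n\to\infty}\inf_{\hat G_n(t)}
\sup_{\vartheta\in\Theta_n}P_{n,\vartheta,\sigma}
\big(|\hat G_n(t)-G_{n,\vartheta,\sigma}(t)|>\delta\big)&\ge\tfrac12 .
\label{e:c}
\end{align}
\end{theorem}

All three conclusions will be derived from a single property of the estimand.

\begin{proposition}\label{p:gap}
Under the assumptions of Theorem~\ref{t:main}, there are constants $\delta_0>0$
and $0<\rho_0<\infty$, depending only on the quantities listed there, such that
for every $\theta\in M_{q^*-1}$
\begin{equation}\label{e:gap}
\liminf_{n\to\infty}\ \sup_{\vartheta,\eta\in\Theta_n}
\big|G_{n,\vartheta,\sigma}(t)-G_{n,\eta,\sigma}(t)\big|>4\delta_0 .
\end{equation}
\end{proposition}

\section{Extension to Other Model Selection Procedures Including
AIC}\label{s:aic}

For $\fr\in\{0,1\}^P$ let $M_\fr$ consist of those $\theta$ with $\theta_j=0$
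whenever $\fr_j=0$. Let $\mathfrak R\subseteq\{0,1\}^P$ contain
$\fr_{full}=(1,\dots,1)$ and an element $\fr_*$ with exactly one zero, in
position $i$. Let $\hat\fr$ be a statistic with values in $\mathfrak R$, let
$\bar\theta$ be the least-squares estimator in the model $M_{\hat\fr}$, and put
\[
K_{n,\theta,\sigma}(t)
=P_{n,\theta,\sigma}\big(\sqrt nA(\bar\theta-\theta)\le t\big).
\]
Denote by $T$ the $t$-statistic for $\theta_i=0$ in the full model. We assume
that there is a constant $0<c<\infty$ such that, for every $\sigma$ and every
$\theta\in M_{\fr_*}$ with exactly $P-1$ non-zero coordinates,
\begin{equation}\label{e:cond}
P_{n,\theta,\sigma}\big(\{\hat\fr=\fr_{full}\}\triangle\{|T|\ge c\}\big)
+P_{n,\theta,\sigma}\big(\{\hat\fr=\fr_*\}\triangle\{|T|<c\}\big)
\longrightarrow0,
\end{equation}
where $\triangle$ is the symmetric difference. This is the condition used in
Section~3 of LP, where it is checked for AIC with $c=\sqrt2$. The next result
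is their Theorem~3.1.

\begin{theorem}\label{t:aic}
Assume (\ref{e:cond}) and $AQ^{-1}e_i\ne0$. Let $0<\sigma<\infty$ and
$t\in\R^k$. There are constants $\delta_0>0$ and $0<\rho_0<\infty$, depending
only on $t$, $Q$, $A$, $\sigma$, and $c$, such that for every
$\theta\in M_{\fr_*}$ with exactly $P-1$ non-zero coordinates the three
conclusions of Theorem~\ref{t:main} hold with $K$ in place of $G$ and with
$\Theta_n=\{\vartheta\in\R^P:\|\vartheta-\theta\|<\rho_0/\sqrt n\}$.
\end{theorem}

\section{Remarks and Extensions}\label{s:rem}

None of the following remarks is needed for the theorems. In the last two, the
assumptions of Theorem~\ref{t:main} are in force.

\begin{remark}\normalfont
The Neyman--Pearson lemma applies to randomized tests. Hence our proofs also
cover randomized estimators, such as those based on resampling; cf.\ Remark~4.3
of LP.
\end{remark}

\begin{remark}\normalfont\label{r:one}
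If $\cO>0$ and no row of $A[\cO]$ is zero, the left-hand side of (\ref{e:c})
equals $1$. This sharpens the bound of LP in their leading example
$A=(I_\cO:0)$.
\end{remark}

\begin{remark}\normalfont\label{r:jump}
Let $\cO\le p<q^*$, and suppose that $p=0$ or that $A[p]$ has a zero row. Then
$\delta_0$ and $\rho_0$ can be chosen so that the left-hand side of (\ref{e:b})
is at least $1/2$ for every $\theta\in M_p$. This is Remark~2.4 of LP. As in
their proof, the reason is a jump of the estimand.
\end{remark}

\section{Conclusions}\label{s:con}

Dropping a regressor replaces a noise term in the estimation error by a bias
term, and the test does so precisely when the two are close. Since closeness is
a symmetric relation, identity (\ref{e:key}) applies and forces the cdf to vary
over parameters that the data cannot reliably distinguish. The signs of the
correlations and the ranks of the restricted estimators play no role in the
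argument.

\appendix

\section{Auxiliary Lemmas}\label{a:aux}

Throughout the appendices $\sigma$ and $t$ are fixed, and we abbreviate
$P_{n,\vartheta,\sigma}$ to $P_\vartheta$ and $G_{n,\vartheta,\sigma}(t)$ to
$\Gamma_n(\vartheta)$.

\begin{lemma}\label{l:sym}
Let $F:\R\to[0,1]$ be measurable, let $c>0$ and $W\sim N(0,1)$, and define $D$
by (\ref{e:D}). If $D$ is a.e.\ constant, then so is $F$.
\end{lemma}

\begin{proofof}{Lemma \ref{l:sym}}
Let $W^*$ be an independent copy of $W$, and put $f=F-\E F(W)$ and
$J=\ind(|W-W^*|<c)$. Interchanging $W$ and $W^*$ gives
\[
\E[f(W^*)D(W^*)]=\E\big[f(W^*)(f(W^*)-f(W))J\big]
=\E\big[f(W)(f(W)-f(W^*))J\big].
\]
The average of the last two expressions is
$\frac12\E[(f(W^*)-f(W))^2J]$, which proves (\ref{e:key}). If $D$ is a.e.\
constant, the left-hand side vanishes. Then $F(x)=F(w)$ for almost all pairs
with $|x-w|<c$, so $F$ is a.e.\ constant on every open interval of length $c$.
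Overlapping intervals give the same constant.
\end{proofof}

\begin{lemma}\label{l:np}
Let $\vartheta,\eta\in\R^P$ satisfy $\|X(\eta-\vartheta)\|/\sigma\le d$.

(a) For every event $E$ we have
$P_\eta(E)\le\Phi\big(\Phi^{-1}(P_\vartheta(E))+d\big)$.

(b) Let $H$ be a statistic, let $\delta>0$ and $|g_1-g_2|>2\delta$, and put
$\alpha=P_\vartheta(|H-g_1|>\delta)$ and $\beta=P_\eta(|H-g_2|>\delta)$. Then
\[
1-\beta\le\Phi\big(\Phi^{-1}(\alpha)+d\big)
\qquad\text{and}\qquad\max\{\alpha,\beta\}\ge\Phi(-d/2).
\]
\end{lemma}

\begin{proofof}{Lemma \ref{l:np}}
We may assume that $h=X(\eta-\vartheta)\ne0$. By the Neyman--Pearson lemma, the
most powerful test of $P_\vartheta$ against $P_\eta$ at level $P_\vartheta(E)$
rejects for large values of $h'(Y-X\vartheta)/(\sigma\|h\|)$. This statistic is
$N(0,1)$ under $P_\vartheta$ and $N(\|h\|/\sigma,1)$ under $P_\eta$, which gives
(a). The first inequality in (b) follows because $|H-g_2|\le\delta$ implies
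$|H-g_1|>\delta$. If $\alpha$ and $\beta$ were both below $\Phi(-d/2)$, it would
yield $\Phi(d/2)<\Phi(d/2)$.
\end{proofof}

Next we pass to orthogonal coordinates. By the Gram--Schmidt process,
$X=\sqrt n\,U_nR_n$, where $U_n'U_n=I_P$ and $R_n$ is upper triangular with
positive diagonal. As the Cholesky factor of $X'X/n$, the matrix $R_n$ converges
to the Cholesky factor $R$ of $Q$. Both map each $M_p$ onto itself. Put
\[
B_n=\sigma AR_n^{-1},\qquad B=\lim B_n=\sigma AR^{-1}=(b_1:\dots:b_P),
\]
and note that $B$ has rank $k$. When $\vartheta$ is the true parameter, put
\[
Z=U_n'u/\sigma,\qquad s=\hat\sigma/\sigma,\qquad
\mu=\sqrt nR_n\vartheta/\sigma .
\]
For all $n$ and $\vartheta$ we have $Z\sim N(0,I_P)$ and
$(n-P)s^2\sim\chi^2_{n-P}$. In particular, $s\to1$ in probability.

\begin{lemma}\label{l:can}
For $1\le p\le P$, the column $b_p$ is a positive multiple of $C_\infty^{(p)}$,
and $T_p=(Z_p+\mu_p)/s$. For $0\le p\le P$,
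\begin{equation}\label{e:can}
\sqrt nA(\tilde\theta(p)-\vartheta)
=B_n(Z_1,\dots,Z_p,-\mu_{p+1},\dots,-\mu_P)'.
\end{equation}
\end{lemma}

\begin{proofof}{Lemma \ref{l:can}}
Up to a term not involving $\eta$, the criterion $\|Y-X\eta\|^2/\sigma^2$ equals
$\|Z+\mu-\sqrt nR_n\eta/\sigma\|^2$. Minimizing over $\eta\in M_p$ gives
\begin{equation}\label{e:ls}
\sqrt nR_n\tilde\theta(p)/\sigma=(Z_1+\mu_1,\dots,Z_p+\mu_p,0,\dots,0)' .
\end{equation}
Subtract $\mu$ and multiply by $B_n$ to obtain (\ref{e:can}). Since $R$ is
triangular, $Q[p:p]=R[p:p]'R[p:p]$ and
$Q[p:p]^{-1}e_p=R[p:p]^{-1}e_p/R_{p,p}$. Hence
$C_\infty^{(p)}=b_p/(\sigma R_{p,p})$. The same calculation for $R_n$ gives
$\xi_{n,p}=1/(R_n)_{p,p}$, so the $p$-th coordinate of (\ref{e:ls}) reads
$sT_p=Z_p+\mu_p$.
\end{proofof}

\section{Proofs for Section \ref{s:gts}}\label{a:main}

\begin{proofof}{Proposition \ref{p:gap}}
Write $q=q^*$. By Lemma~\ref{l:can}, $b_q\ne0$ and $b_p=0$ for $p>q$. Thus
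$BZ=V+b_qZ_q$, where $V=\sum_{j<q}b_jZ_j$ (with $V=0$ if $q=1$). Since $B$ has
rank $k$, the vector $BZ$ has an everywhere positive density on $\R^k$.

\emph{Step 1: Two distinct values.} For $x\in\R$ define
\[
E(x)=\{|Z_q-x|<c_q\text{ and }|Z_p|<c_p\text{ for all }p>q\},\qquad
S(x)=\begin{cases}V+b_qx&\text{on }E(x),\\ BZ&\text{otherwise,}\end{cases}
\]
and put $F(x)=\Prob(V+b_qx\le t)$. By independence of the coordinates of $Z$,
\[
g(x):=\Prob(S(x)\le t)=\Prob(BZ\le t)+D(x)\prod_{p>q}\Prob(|Z_p|<c_p),
\]
where $D$ is given by (\ref{e:D}) with $c=c_q$. Because $b_q\ne0$, we have
$F(x)\to0$ as $x\to\infty$ or as $x\to-\infty$. On the other hand,
$\E F(Z_q)=\Prob(BZ\le t)>0$. So $F$ is not a.e.\ constant, and by
Lemma~\ref{l:sym} neither is $g$.

Let $N$ be the boundary of the set $\{z\in\R^k:z\le t\}$. We have
$\Prob(BZ\in N)=0$, so Fubini's theorem gives $\Prob(V+b_qx\in N)=0$, and hence
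$\Prob(S(x)\in N)=0$, for almost all $x$. Choose two such points $x_1,x_2$ with
$g(x_1)\ne g(x_2)$, and set
\[
\delta_0=|g(x_1)-g(x_2)|/7 .
\]

\emph{Step 2: The parameters.} If $q-1>\cO$, choose $L>0$ such that
$\Prob(|Z_1|>L-2c_{q-1})\le\delta_0$, and let $v=Le_{q-1}$ if $\theta_{q-1}\ge0$
and $v=-Le_{q-1}$ otherwise. If $q-1=\cO$, let $L=0$ and $v=0$. For
$x\in\{x_1,x_2\}$ put
\[
\vartheta_n(x)=\theta+\sigma n^{-1/2}R_n^{-1}(v-xe_q).
\]
For large $n$ both points belong to $\Theta_n$ if we take
$\rho_0=1+\sigma\|R^{-1}\|(L+|x_1|+|x_2|)$. Note that $\delta_0$ and $\rho_0$
depend only on $B$, $R$, $\sigma$, $t$, and the critical values.

Let $\vartheta_n(x)$ be the true parameter. Then
$\mu=\sqrt nR_n\theta/\sigma+v-xe_q$ with $R_n\theta\in M_{q-1}$, so $\mu_q=-x$
and $\mu_p=0$ for $p>q$. We claim that
\begin{equation}\label{e:small}
\limsup_{n\to\infty}P_{\vartheta_n(x)}(\hat p<q-1)\le\delta_0 .
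\end{equation}
The event is empty if $q-1=\cO$. Otherwise $|\mu_{q-1}|\ge L$, because
$(R_n\theta)_{q-1}$ has the sign of $\theta_{q-1}$. The event then implies
$|Z_{q-1}+\mu_{q-1}|<c_{q-1}s$, hence $|Z_{q-1}|>L-2c_{q-1}$ or $s>2$. This
proves (\ref{e:small}).

\emph{Step 3: Passage to the limit.} Let
$S_n=\sqrt nA\big(\tilde\theta(\max\{\hat p,q-1\})-\vartheta_n(x)\big)$. By
Lemma~\ref{l:can},
\begin{gather*}
\{\hat p<q\}=\{|Z_q-x|<c_qs\text{ and }|Z_p|<c_ps\text{ for all }p>q\},\\
S_n=\begin{cases}B_n(Z_1,\dots,Z_{q-1},x,0,\dots,0)'&\text{if }\hat p<q,\\
B_n(Z_1,\dots,Z_{\hat p},0,\dots,0)'&\text{if }\hat p\ge q.\end{cases}
\end{gather*}
As $s\to1$ in probability, the symmetric difference of $\{\hat p<q\}$ and $E(x)$
has probability tending to zero. Outside of it,
$\|S_n-S(x)\|\le\|B_n-B\|(\|Z\|+|x|)$, because $b_p=0$ for $p>q$. Thus $S_n$
converges in distribution to $S(x)$. Since $\Prob(S(x)\in N)=0$, it follows that
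$P_{\vartheta_n(x)}(S_n\le t)\to g(x)$.

Finally, $S_n=\sqrt nA(\tilde\theta-\vartheta_n(x))$ unless $\hat p<q-1$. By
(\ref{e:small}), therefore,
$\limsup_n|\Gamma_n(\vartheta_n(x))-g(x)|\le\delta_0$ for $x=x_1,x_2$. The
left-hand side of (\ref{e:gap}) is hence at least
$7\delta_0-2\delta_0>4\delta_0$.
\end{proofof}

\begin{proofof}{Theorem \ref{t:main}}
Take $\delta_0$ and $\rho_0$ from Proposition~\ref{p:gap}, and put
$d=3\rho_0\|R\|/\sigma$. Let $n$ be large. Then
$\|X(\eta-\vartheta)\|/\sigma\le d$ for all $\vartheta,\eta\in\Theta_n$, and by
(\ref{e:gap}) there are $\vartheta_n,\eta_n\in\Theta_n$ with
$|\Gamma_n(\vartheta_n)-\Gamma_n(\eta_n)|>4\delta_0$.

At one of these two points, say $\eta_n$, the value of $\Gamma_n$ differs from
$\Gamma_n(\theta)$ by more than $2\delta_0$. Lemma~\ref{l:np}(b) gives
\[
P_{\eta_n}\big(|\hat G_n(t)-\Gamma_n(\eta_n)|>\delta_0\big)
\ge1-\Phi\big(\Phi^{-1}(\alpha_n)+d\big),
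\]
where $\alpha_n=P_\theta(|\hat G_n(t)-\Gamma_n(\theta)|>\delta_0)$. If
$\alpha_n\to0$, the right-hand side tends to $1$. This proves (\ref{e:a}).

Now cut the segment from $\vartheta_n$ to $\eta_n$, which lies in $\Theta_n$,
into $m$ equal pieces. At the endpoints of some piece the values of $\Gamma_n$
differ by more than $2\delta_0/m$. Lemma~\ref{l:np}(b), applied to these
endpoints with $d/m$ in place of $d$, shows that every estimator satisfies
\[
\sup_{\vartheta\in\Theta_n}
P_\vartheta\big(|\hat G_n(t)-\Gamma_n(\vartheta)|>\delta_0/m\big)
\ge\Phi\big(-d/(2m)\big).
\]
Taking $m=1$ gives (\ref{e:b}), and letting $m\to\infty$ gives (\ref{e:c}).
\end{proofof}

\section{Proofs for Sections \ref{s:aic} and \ref{s:rem}}\label{a:rest}

\begin{proofof}{Theorem \ref{t:aic}}
Permute the columns of $X$ and $A$ so that $i=P$, and consider the procedure of
Section~\ref{s:gts} with $\cO=P-1$ and $c_P=c$. Then $T_P=T$ and
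$C_\infty^{(P)}=AQ^{-1}e_P\ne0$, so Proposition~\ref{p:gap} applies with $q^*=P$.
By (\ref{e:cond}), $P_\theta(\bar\theta\ne\tilde\theta)\to0$. Lemma~\ref{l:np}(a)
then yields
\[
\sup_{\vartheta\in\Theta_n}
|K_{n,\vartheta,\sigma}(t)-G_{n,\vartheta,\sigma}(t)|
\le\sup_{\vartheta\in\Theta_n}P_\vartheta(\bar\theta\ne\tilde\theta)
\longrightarrow0 .
\]
So (\ref{e:gap}) holds for $K$, and this is the only property of the estimand
used in the proof of Theorem~\ref{t:main}. To make the constants independent of
$i$, take the smallest $\delta_0$ and the largest $\rho_0$ over the indices with
$AQ^{-1}e_i\ne0$.
\end{proofof}

\begin{proofof}{Remark \ref{r:one}}
For $p\ge\cO$, each coordinate of $A\tilde\theta(p)$ is normal with positive
variance, so no coordinate of $A\tilde\theta$ has an atom. Also, $P_\vartheta$ is
continuous in $\vartheta$ with respect to total variation. Hence
$\Gamma_n(\vartheta)=P_\vartheta(\sqrt nA\tilde\theta\le t+\sqrt nA\vartheta)$ is
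continuous. By (\ref{e:gap}) and the intermediate value theorem, for large $n$
there are points $\eta_1,\dots,\eta_m\in\Theta_n$ at which the values of
$\Gamma_n$ are pairwise more than $2\delta_0/m$ apart. The events
$\{|\hat G_n(t)-\Gamma_n(\eta_j)|\le\delta_0/m\}$ are disjoint, so one of them
has $P_\theta$-probability at most $1/m$. By Lemma~\ref{l:np}(a), its
$P_{\eta_j}$-probability is at most $\Phi(\Phi^{-1}(1/m)+d)$, with $d$ as in
Appendix~\ref{a:main}. This bound tends to zero as $m\to\infty$.
\end{proofof}

\begin{proofof}{Remark \ref{r:jump}}
Let row $j$ of $A[p]$ be zero (take $j=1$ if $p=0$), let $\theta\in M_p$, and put
$H_n=\sqrt nA(\tilde\theta-\theta)$. By Lemma~\ref{l:can},
$P_\theta(\hat p\le p)$ converges to $2a:=\prod_{r>p}\Prob(|Z_r|<c_r)>0$. Since
$|Z_r+\mu_r|<c_rs$ for $r>\hat p$, the same lemma gives
$\|H_n\|\le\|B_n\|(\|Z\|+s\sum_{r>\cO}c_r)$ under $P_\theta$. So there is an $L$,
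not depending on $\theta$, with $\limsup_nP_\theta(\|H_n\|>L)\le a$. Let
$w\in\R^k$ have $j$-th coordinate $0$ and all other coordinates $L$. The event
$E_n=\{H_n\le w,\ H_{n,j}=0\}$ contains $\{\hat p\le p,\ \|H_n\|\le L\}$, and
therefore $\liminf_nP_\theta(E_n)\ge a$.

As $AM_{q^*}=BM_{q^*}=\R^k$, we can choose $\gamma,\gamma_*\in M_{q^*}$ with
$A\gamma=w-t$ and $A\gamma_*=-(1,\dots,1)'$. Put $\rho_0=\|\gamma\|+1$ and
$\eta_{n,\epsilon}=\theta+(\gamma+\epsilon\gamma_*)/\sqrt n$. Then
$\Gamma_n(\eta_{n,\epsilon})
=P_{\eta_{n,\epsilon}}(H_n\le w-\epsilon(1,\dots,1)')$. For $\epsilon>0$ this
event is contained in $\{H_n\le w\}\setminus E_n$. Lemma~\ref{l:np}(a) thus gives
\[
\Gamma_n(\eta_{n,0})-\Gamma_n(\eta_{n,\epsilon})
\ge P_{\eta_{n,0}}(E_n)-O(\epsilon),
\]
uniformly in $n$. It also gives $\liminf_nP_{\eta_{n,0}}(E_n)\ge3\delta_0$ for
some $\delta_0>0$ not depending on $\theta$. For small $\epsilon>0$ and large
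$n$, both points lie in $\Theta_n$ and the displayed difference exceeds
$2\delta_0$. Apply Lemma~\ref{l:np}(b) with $d=O(\epsilon)$ and let
$\epsilon\downarrow0$.
\end{proofof}

\section{References}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Le Cam, L. (1973): Convergence of estimates under dimensionality restrictions.
\emph{Annals of Statistics} 1, 38--53.

Leeb, H. (2002): On a differential equation with advanced and retarded
arguments. \emph{Communications on Applied Nonlinear Analysis} 9, 77--86.

Leeb, H. (2006): The distribution of a linear predictor after model selection:
unconditional finite-sample distributions and asymptotic approximations.
\emph{IMS Lecture Notes--Monograph Series} 49, 291--311.

Leeb, H. \& B.~M. P\"otscher (2003): The finite-sample distribution of
post-model-selection estimators and uniform versus nonuniform approximations.
\emph{Econometric Theory} 19, 100--142.

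Leeb, H. \& B.~M. P\"otscher (2006a): Performance limits for estimators of the
risk or distribution of shrinkage-type estimators, and some general lower
risk-bound results. \emph{Econometric Theory} 22, 69--97.

Leeb, H. \& B.~M. P\"otscher (2006b): Can one estimate the conditional
distribution of post-model-selection estimators? \emph{Annals of Statistics} 34,
2554--2591.

Leeb, H. \& B.~M. P\"otscher (2008): Can one estimate the unconditional
distribution of post-model-selection estimators? \emph{Econometric Theory} 24,
338--376. arXiv:0704.1584.

Levin, D.~A. \& Y. Peres (2017): \emph{Markov Chains and Mixing Times}, 2nd ed.
American Mathematical Society.

P\"otscher, B.~M. (1991): Effects of model selection on inference.
\emph{Econometric Theory} 7, 163--185.

P\"otscher, B.~M. (2006): The distribution of model averaging estimators and an
impossibility result regarding its estimation. \emph{IMS Lecture
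Notes--Monograph Series} 52, 113--129. arXiv:math/0702781.

P\"otscher, B.~M. \& H. Leeb (2009): On the distribution of penalized maximum
likelihood estimators: the LASSO, SCAD, and thresholding. \emph{Journal of
Multivariate Analysis} 100, 2065--2082. arXiv:0711.0660.

Sen, P.~K. (1979): Asymptotic properties of maximum likelihood estimators based
on conditional specification. \emph{Annals of Statistics} 7, 1019--1033.

\endgroup

\end{document}
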